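\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\A}{\mathbf{A}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Gt}{\widetilde{\mathbf{G}}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Query Bounds and Sublinear Time Algorithms for\\ Deterministic Spectral Approximation}
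\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $\A\in\R^{n\times n}$ have entries in $[-1,1]$. Bhattacharjee, Dexter, Musco, Ray, Sachdeva, and Woodruff showed that if $\A$ is positive semidefinite (PSD), then $O(n/\eps^2)$ deterministic entry queries suffice to approximate it to spectral norm error $\eps n$. We improve this to $O(n/\eps)$, which is optimal. More generally, for any PSD matrix and any $k$, we deterministically read $O(nk)$ entries and select $O(k)$ columns whose Nystr\"om approximation has error at most $\frac1k\sum_{i>k}\lambda_i(\A)$. The algorithm is adaptive, and we prove that non-adaptive deterministic algorithms need $\Omega(n/\eps^2)$ queries.

For non-PSD matrices, the same authors gave a universal sparsifier with $O(n\log^4(1/\eps)/\eps^4)$ entries and error $\eps\max(n,\norm{\A}_1)$, where $\norm{\A}_1$ is the nuclear norm. We reduce the size to $O(n/\eps^4)$ and the error to $\eps\sqrt{n\max(n,\norm{\A}_1)}$, and give a matching lower bound against adaptive deterministic algorithms. These results settle the first two of their three open questions, up to constant factors.

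Finally, we deterministically approximate all singular values of $\A$ to error $\eps\max(n,\norm{\A}_1)$ in time $n\cdot\poly(\log\log n,1/\eps)$. The previous bound was $\widetilde O(n^2/\eps^8)$.
\end{abstract}

\section{Introduction}

Suppose that we can read individual entries of a large matrix $\A\in\R^{n\times n}$, and want to approximate it in the spectral norm while reading as few as possible. Say that $\A$ has \emph{bounded entries} if they all lie in $[-1,1]$. For such a matrix and $\eps\in(0,1)$, the usual target is a matrix $\At$ with
\begin{equation}\label{eq:goal}
\norm{\A-\At}_2\le\eps n.
\end{equation}
A random sample of $\widetilde O(n/\eps^2)$ entries is enough \cite{AM07,DZ11}. Bhattacharjee, Dexter, Musco, Ray, Sachdeva, and Woodruff \cite{BDM24} showed that for PSD matrices no randomness is needed. Their main theorem gives a \emph{universal sparsifier}: one matrix $\bv S$ with $O(n/\eps^2)$ nonzero entries such that the entrywise product $\At=\A\circ\bv S$ satisfies \eqref{eq:goal} for all bounded entry PSD $\A$. For non-PSD matrices, they obtain error $\eps\max(n,\norm{\A}_1)$ from $O(n\log^4(1/\eps)/\eps^4)$ entries.

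As bounds on sparsity, these are tight and nearly tight, respectively. As bounds on the number of entries read, they leave polynomial gaps. The lower bounds of \cite{BDM24} for general deterministic algorithms are $\Omega(n/\eps)$ in the PSD case and $\Omega(n/\eps^2)$ otherwise, and both gaps are posed there as open problems. This leads to the question:
\begin{center}
\emph{How many entries must a deterministic algorithm read to approximate a bounded entry matrix,\\ and does it help to choose them adaptively?}
\end{center}

\subsection{Our Results}

We answer this question up to constant factors for both classes of matrices; see Table \ref{tab:results}. Our main result saves a factor of $1/\eps$ over the query complexity given by \cite[Theorem 1]{BDM24}.

\begin{theorem}[Optimal Deterministic Approximation of PSD Matrices]\label{thm:psd}
There is a deterministic algorithm that, given $\eps\in(0,1)$ and a bounded entry PSD matrix $\A\in\R^{n\times n}$, reads $O(n/\eps)$ entries, runs in time $n\cdot\poly(1/\eps)$, and returns in factored form a PSD matrix $\At$ of rank $O(1/\eps)$ with $\norm{\A-\At}_2\le\eps n$.
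\end{theorem}

This matches the $\Omega(n/\eps)$ lower bound of \cite[Theorem 10]{BDM24}. For deterministic algorithms, a linear dependence on $1/\eps$ was known only for PSD matrices with entries in $\{-1,0,1\}$, where the bound was $O(n\log n/\eps)$ \cite[Theorem 9]{BDM24}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Matrix} & \textbf{Resource} & \textbf{Bounds in \cite{BDM24}} & \textbf{With this paper}\\
\hline
PSD & adaptive queries & $\Omega(n/\eps)$, $O(n/\eps^2)$ & $\Theta(n/\eps)$ (Thm \ref{thm:psd})\\
PSD & non-adaptive queries & $\Omega(n/\eps)$, $O(n/\eps^2)$ & $\Theta(n/\eps^2)$ (Thm \ref{thm:lbpsd})\\
\hline
general & adaptive queries & $\Omega(n/\eps^2)$, $O(n\log^4(1/\eps)/\eps^4)$ & $\Theta(n/\eps^4)$ (Thms \ref{thm:sparse}, \ref{thm:lbgen})\\
general & non-adaptive queries & $\Omega(n/\eps^4)$, $O(n\log^4(1/\eps)/\eps^4)$ & $\Theta(n/\eps^4)$ (Thm \ref{thm:sparse})\\
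\hline
general & time for singular values & $\widetilde O(n^2/\eps^8)$ & $n\poly(\log\log n,1/\eps)$ (Cor \ref{cor:svd})\\
\hline
\end{tabular}
\caption{Deterministic approximation of bounded entry matrices, with output of any form. The error is $\eps\max(n,\norm{\A}_1)$, which equals $\eps n$ for PSD matrices. Lower bounds assume that $\eps$ is below a small constant and that the bound is below a small multiple of $n^2$.}
\label{tab:results}
\end{table}

Theorem \ref{thm:psd} is a special case of a result that needs no bound on the entries and adapts to the spectrum. Write $\tail_k(\A)=\sum_{i>k}\lambda_i(\A)$ for the sum of all but the $k$ largest eigenvalues.

\begin{restatable}[Deterministic Nystr\"om Approximation]{theorem}{thmNystrom}\label{thm:nystrom}
There is a deterministic algorithm that, given any PSD $\A\in\R^{n\times n}$ and $k\in[n]$, reads $O(nk)$ entries, runs in time $n\cdot\poly(k)$, and returns the columns $\A_{:,T}$ indexed by a set $T$ of size $O(k)$, such that $\At=\A_{:,T}\A_{T,T}^{+}\A_{T,:}$ satisfies
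\[
\bv 0\preceq\A-\At\preceq\frac{\tail_k(\A)}{k}\cdot\I .
\]
\end{restatable}

To obtain Theorem \ref{thm:psd}, take $k=\min(n,\lceil1/\eps\rceil)$, and note that $\tail_k(\A)\le\tr(\A)\le n$ and $\tail_n(\A)=0$.

\medskip
\noindent\textbf{The Need for Adaptivity.} Our algorithm chooses its queries based on earlier answers. No algorithm with a fixed query set can beat a universal sparsifier by more than a constant factor, even if it only has to output the top eigenvalue.

\begin{restatable}[Non-Adaptive Lower Bound for PSD Matrices]{theorem}{thmLBpsd}\label{thm:lbpsd}
Let $\eps\in(0,1/16]$. A non-adaptive deterministic algorithm that approximates $\lambda_1(\A)$ to additive error $\eps n$ for all bounded entry PSD $\A\in\R^{n\times n}$ must read $\Omega(\min(n^2,n/\eps^2))$ entries.
\end{restatable}

\noindent\textbf{Non-PSD Matrices.} For general matrices we improve both the size and the error in \cite[Theorem 4]{BDM24}.

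\begin{theorem}[Optimal Universal Sparsifiers for Non-PSD Matrices]\label{thm:sparse}
For every $n$ and $\eps\in(0,1)$ there is a set of $s=O(n/\eps^4)$ positions such that, if $\bv S$ equals $n^2/s$ on these positions and $0$ elsewhere, then every bounded entry $\A\in\R^{n\times n}$ satisfies
\[
\norm{\A-\A\circ\bv S}_2\le\eps\sqrt{n\cdot\max(n,\norm{\A}_1)}\le\eps\cdot\max(n,\norm{\A}_1).
\]
\end{theorem}

This follows by applying the next theorem to an expander (Fact \ref{fact:ram}) with $\delta=\eps^2/64$.

\begin{restatable}[Expander Sampling without Logarithmic Loss]{theorem}{thmReduction}\label{thm:reduction}
Let $\delta\in(0,1]$, and let $\bv S\in\R^{n\times n}$ have nonnegative entries and satisfy $\norm{\one-\bv S}_2\le\delta n$, where $\one$ is the all ones matrix. Then every bounded entry $\A\in\R^{n\times n}$ satisfies
\[
\norm{\A-\A\circ\bv S}_2\le8\sqrt{\delta n\cdot\max(n,\norm{\A}_1)}.
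\]
\end{restatable}

In particular, for $r\ge1$, error $\eps n$ on all bounded entry matrices with $\norm{\A}_1\le rn$ is achieved with $O(nr^2/\eps^4)$ entries. Theorem 4 of \cite{BDM24} gives $O(nr^4\log^4(r/\eps)/\eps^4)$ for this task. The new bound is tight in all three parameters, and here adaptivity does not help.

\begin{restatable}[Adaptive Lower Bound for Non-PSD Matrices]{theorem}{thmLBgen}\label{thm:lbgen}
Let $\eps\in(0,1/17]$ and $r\ge1$. A possibly adaptive deterministic algorithm that approximates $\norm{\A}_2$ to additive error $\eps n$ for all symmetric bounded entry $\A\in\R^{n\times n}$ with $\norm{\A}_1\le rn$ must read $\Omega(\min(n^2,nr^2/\eps^4))$ entries.
\end{restatable}

The case $r=1$ applies to every algorithm with error $\eps\max(n,\norm{\A}_1)$. It raises the $\Omega(n/\eps^2)$ bound of \cite[Theorem 7]{BDM24} to $\Omega(\min(n^2,n/\eps^4))$.

\subsubsection{Applications to Deterministic Sublinear Time Algorithms}

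Reading few entries does not by itself give a fast algorithm. The singular value algorithm of \cite[Theorem 8]{BDM24} runs the power method on $\A\circ\bv S$ from $n$ starting vectors and takes time $\widetilde O(n^2/\eps^8)$. We make the dependence on $n$ nearly linear.

\begin{restatable}[Low-Rank Approximation in Sublinear Time]{theorem}{thmFast}\label{thm:fast}
There is a non-adaptive deterministic algorithm that, given $\eps\in(0,1)$ and a bounded entry $\A\in\R^{n\times n}$, runs in time $n\cdot\poly(\log\log n,1/\eps)$ and returns in factored form a matrix $\At$ of rank $O(\eps^{-2}\log\log n)$ with $\norm{\A-\At}_2\le\eps\max(n,\norm{\A}_1)$.
\end{restatable}

Singular value approximation, singular vector approximation, and PSD testing follow in the same time, with the guarantees of \cite{BDM24} (Corollary \ref{cor:svd}). The polynomial has large degree, so the gain is in the dependence on $n$, and this algorithm does not attain the query bound of Theorem \ref{thm:sparse}.

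Fox, Lov\'asz, and Zhao \cite{FLZ19}, and recently Ivan and Vladu \cite{IV26}, give deterministic spectral norm tests at the scale $\eps n$ with no dependence on $\norm{\A}_1$. The latter runs in time $\widetilde O(n^2/\eps^4)$. At that scale, $\Omega(n^2)$ queries are unavoidable, by Theorem \ref{thm:lbgen} with $r=\sqrt n$. For error $\eps\max(n,\norm{\A}_1)$, we know of no earlier deterministic algorithm that runs in time $o(n^2)$.

\subsubsection{Relation to Nystr\"om Sampling and Coresets}

The closest earlier results to Theorem \ref{thm:nystrom} are randomized. Musco and Musco \cite{MM17} obtain the same error with constant probability from $O(k\log k)$ columns and $O(nk\log k)$ queries. Calandriello, Lazaric, and Valko \cite{CLV17} merge and resample small sets of columns along a tree, and Epperly \cite{Epp26} proves spectral norm bounds for randomly pivoted Cholesky. Deterministic column selection methods such as \cite{BDMI14} read their whole input. Greedy pivoted Cholesky is deterministic and reads $O(nk)$ entries, but has no comparable guarantee: on the direct sum of $\I$ and $\frac12\one$, each of order $n/2$, its error is still $n/4$ after $n/2$ steps.

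Our proof builds on known tools. These are the stable rank form \cite{CNW16} of the Batson--Spielman--Srivastava theorem \cite{BSS12}, its use for coresets in \cite{CEMMP15,KW20}, and merge-and-reduce with accuracy that increases from level to level, as in Chazelle and Matou\v sek \cite{CM96}. Our contribution is to run these on small principal submatrices of $\A$, with an invariant that keeps the total number of queries at $O(nk)$. The sources of the other ideas that we use are given where they appear.

\subsection{Road Map}

Section \ref{sec:prelim} fixes notation and states the results that we cite. Section \ref{sec:psd} treats PSD matrices (Theorem \ref{thm:nystrom}) and Section \ref{sec:gen} treats non-PSD matrices (Theorem \ref{thm:reduction}). Section \ref{sec:lower} proves the lower bounds (Theorems \ref{thm:lbpsd} and \ref{thm:lbgen}). Section \ref{sec:fast} gives the sublinear time algorithm (Theorem \ref{thm:fast}).

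\section{Notation and Preliminaries}\label{sec:prelim}

\noindent\textbf{Matrices and Vectors.} We write $[n]=\{1,\ldots,n\}$ and $\bv x(i)$ for the $i$th coordinate of $\bv x$. The symbol $\one$ denotes an all ones matrix or vector. Subscripts such as $\A_{:,T}$ denote submatrices, $\A^+$ is the pseudoinverse, and $\A\preceq\bv B$ means that $\bv B-\A$ is PSD. Eigenvalues $\lambda_i$ and singular values $\sigma_i$ are listed in decreasing order. All projections are orthogonal.

\medskip
\noindent\textbf{Matrix Norms and Properties.} The spectral, Frobenius, and nuclear norms are $\norm{\cdot}_2$, $\norm{\cdot}_F$, and $\norm{\cdot}_1$. For vectors, $\norm{\cdot}_1$ and $\norm{\cdot}_2$ are the $\ell_1$ and $\ell_2$ norms. With $\langle\A,\bv B\rangle=\sum_{i,j}\A_{ij}\bv B_{ij}$, we have $|\langle\A,\bv B\rangle|\le\norm{\A}_1\norm{\bv B}_2$. By Ky Fan's principle, for PSD $\bv C\in\R^{n\times n}$, $\tail_k(\bv C)$ is the minimum of $\tr(\bv{QC})$ over projections $\bv Q$ of rank $n-k$.

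\medskip
\noindent\textbf{Model of Computation.} An algorithm is \emph{non-adaptive} if the positions that it reads do not depend on $\A$. Running times count entry queries and operations on real numbers. The eigendecomposition of a symmetric $m\times m$ matrix is charged $O(m^3)$. The query bounds do not depend on this convention.

\medskip
\noindent\textbf{Expander Graphs.} We use expanders of optimal size for Theorem \ref{thm:sparse}, and expanders that are very fast to construct for Theorem \ref{thm:fast}.

\begin{fact}[Sparse expanders; Theorem 1 of \cite{BDM24} with $\A=\one$]\label{fact:ram}
For every $n$ and $\delta\in(0,1)$, there is a set of $s=O(n/\delta^2)$ positions such that the matrix $\bv S$ equal to $n^2/s$ on them and $0$ elsewhere satisfies $\norm{\one-\bv S}_2\le\delta n$.
\end{fact}

\begin{fact}[Margulis--Gabber--Galil expanders; see Theorem 8.2 of \cite{HLW06}]\label{fact:mgg}
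For every perfect square $m$, there is an $8$-regular multigraph on $m$ vertices in which the neighbors of a vertex can be computed with $O(1)$ operations, and all adjacency eigenvalues except the first have magnitude at most $5\sqrt2<8$.
\end{fact}

\noindent\textbf{Deterministic Vector Selection.} Our PSD algorithm applies the following result to small instances.

\begin{fact}[Theorem 5 of \cite{CNW16}]\label{fact:cnw}
Let $K\ge1$ and $\eta\in(0,1)$. Given vectors $\bv z_1,\ldots,\bv z_m$ with $\norm{\sum_i\bv z_i\bv z_i^T}_2\le1$ and $\sum_i\norm{\bv z_i}_2^2\le K$, a deterministic polynomial time algorithm finds weights $u_i\ge0$, of which $O(K/\eta^2)$ are nonzero, such that $\norm{\sum_i(u_i-1)\bv z_i\bv z_i^T}_2\le\eta$.
\end{fact}

\section{Optimal Bounds for PSD Matrices}\label{sec:psd}

Write $\A=\bv B^T\bv B$, where $\bv B\in\R^{n\times n}$ has columns $\bv b_1,\ldots,\bv b_n$. A query returns an inner product $\langle\bv b_i,\bv b_j\rangle$. We look for weights $w_i\ge0$, supported on $O(k)$ indices, such that $\sum_iw_i\bv b_i\bv b_i^T$ dominates a constant multiple of $\bv B\bv B^T$ up to a small multiple of $\I$. Then $\bv B\bv B^T$ is small in all directions orthogonal to the chosen vectors, which is the Nystr\"om guarantee.

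We split the vectors into groups of size about $k$, discard half of each group, and reweight the rest. This needs only the inner products within groups, of which there are $O(nk)$. Each repetition halves the number of vectors. Later rounds can therefore afford larger groups and higher accuracy, so that both the costs and the errors form convergent series.

\medskip
\noindent\textbf{Section Roadmap.} Section \ref{sec:one} handles one group. Section \ref{sec:all} combines the groups and proves Theorem \ref{thm:nystrom}.

\subsection{Reducing a Single Group}\label{sec:one}

The next lemma is a variant of the projection-cost preserving coresets of \cite{CEMMP15}. It must hold for all projections $\bv Q$ at once, because we will use a projection that depends on the whole matrix and is unknown to the algorithm.

\begin{lemma}[Reduction from the Gram Matrix]\label{lem:reduce}
There are a constant $c\ge1$ and a deterministic polynomial time procedure with the following property. Given $k\in[n]$, $\eta\in(0,1)$, and the Gram matrix of $\bv y_1,\ldots,\bv y_m\in\R^n$, it returns weights $u_i\ge0$, at most $ck/\eta^2$ of them nonzero. For $\bv C=\sum_i\bv y_i\bv y_i^T$, $\bv C'=\sum_iu_i\bv y_i\bv y_i^T$, and every projection $\bv Q$ of rank $n-k$,
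\begin{align}
(1-\eta)\bv C&\preceq\bv C'+\frac{\eta}{k}\tr(\bv{QC})\cdot\I,\label{eq:redA}\\
\tr(\bv Q\bv C')&\le(1+5\eta)\tr(\bv{QC}).\label{eq:redB}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=\tail_k(\bv C)/k$, and let $\bv P$ project onto the top $\min(k,\rank\bv C)$ eigenvectors of $\bv C$. Then $\tr((\I-\bv P)\bv C)=k\rho\le\tr(\bv{QC})$. Define
\[
\bv z_i=\frac1{\sqrt2}\begin{bmatrix}(\bv C+\rho\I)^{-1/2}\bv y_i\\ \norm{(\I-\bv P)\bv y_i}_2/\sqrt{k\rho}\end{bmatrix}.
\]
If $\rho=0$, use the pseudoinverse and set the last coordinate to $0$. Apart from that coordinate, the construction takes place in the span of the $\bv y_i$. Factoring the Gram matrix gives the coordinates of the $\bv y_i$ in an orthonormal basis of this span. So we can compute the $\bv z_i$, up to an isometry, in dimension at most $m+1$.

The PSD matrix $\sum_i\bv z_i\bv z_i^T$ has two diagonal blocks, each of norm at most $1/2$, so its norm is at most $1$. Its trace is at most $(2k+1)/2$. Indeed, for $\rho>0$,
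\[
\sum_j\frac{\lambda_j(\bv C)}{\lambda_j(\bv C)+\rho}\le k+\frac{\tail_k(\bv C)}{\rho}=2k,
\]
and for $\rho=0$ we have $\rank\bv C\le k$. Apply Fact \ref{fact:cnw} with $K=2k$ and accuracy $\eta/2$, and set $\bv D=\bv C'-\bv C$. The two diagonal blocks of its conclusion give
\begin{equation}\label{eq:blocks}
-\eta(\bv C+\rho\I)\preceq\bv D\preceq\eta(\bv C+\rho\I),\qquad\tr((\I-\bv P)\bv D)\le\eta k\rho.
\end{equation}
These also hold when $\rho=0$, as then every $\bv y_i$ lies in the common range of $\bv C$ and $\bv P$. The leftmost inequality implies \eqref{eq:redA}.

For \eqref{eq:redB}, let $\bv U$ project onto the sum of the ranges of $\bv P$ and $\I-\bv Q$. Then $\bv R_1=\bv U-(\I-\bv Q)$ and $\bv R_2=\bv U-\bv P$ are projections of rank at most $k$, and
\[
\bv R_1\preceq\bv Q,\qquad\bv R_2\preceq\I-\bv P,\qquad\bv Q=(\I-\bv P)+\bv R_1-\bv R_2.
\]
By \eqref{eq:blocks}, $|\tr(\bv R_j\bv D)|\le\eta(\tr(\bv R_j\bv C)+k\rho)$ for $j=1,2$. Hence
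\[
\tr(\bv{QD})\le\eta k\rho+\eta(\tr(\bv{QC})+k\rho)+\eta(k\rho+k\rho)\le5\eta\tr(\bv{QC}).\qedhere
\]
\end{proof}

\subsection{Deterministic Nystr\"om Approximation}\label{sec:all}

Given weights $w_1,\ldots,w_n\ge0$, to \emph{reduce} a group $J\subseteq[n]$ with accuracy $\eta$ means to apply Lemma \ref{lem:reduce} to the vectors $\sqrt{w_i}\,\bv b_i$ for $i\in J$, and to replace each $w_i$ by $w_iu_i$. The Gram matrix has entries $\sqrt{w_iw_j}\A_{ij}$, so this takes at most $|J|^2$ queries.

\begin{algorithm}[H]
\caption{Deterministic Nystr\"om Column Selection}\label{alg:nystrom}
\begin{algorithmic}[1]
\Require PSD $\A\in\R^{n\times n}$ and $k\in[n]$.
\State Set $w_i=1$ for all $i$, and $\ell=1$. For $j\ge1$ let $\eta_j=1/(20j^2)$ and $s_j=\lceil ck/\eta_j^2\rceil$.
\While{$|\supp(w)|\ge2s_\ell$}
\State Partition $\supp(w)$ into groups with sizes in $[2s_\ell,4s_\ell)$.
\State Reduce each group with accuracy $\eta_\ell$, and then set $\ell\gets\ell+1$.
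\EndWhile
\State Reduce $\supp(w)$ as a single group with accuracy $1/20$.
\State \Return $T=\supp(w)$ and the columns $\A_{:,T}$.
\end{algorithmic}
\end{algorithm}

\thmNystrom*

\begin{proof}
Each pass through the loop of Algorithm \ref{alg:nystrom} at least halves the support, so the loop ends. Number the rounds $1,\ldots,R$, counting the final reduction as round $R$. That round ensures $|T|\le400ck$. If $\theta_\ell$ is the accuracy used in round $\ell$, then
\[
\sum_{\ell=1}^R\theta_\ell\le\frac{\pi^2/6+1}{20}<\frac2{15}.
\]

\noindent\textbf{Error Analysis.} Let $\bv C_\ell$ be the value of $\sum_iw_i\bv b_i\bv b_i^T$ after round $\ell$. The matrix $\bv C_0=\bv B\bv B^T$ has the same eigenvalues as $\A$. Let $\bv Q$ project onto its bottom $n-k$ eigenvectors, so that $\tr(\bv Q\bv C_0)=\tail_k(\A)$. We use this $\bv Q$ for every group in every round. Summing \eqref{eq:redB} over the groups gives $\tr(\bv Q\bv C_\ell)\le(1+5\theta_\ell)\tr(\bv Q\bv C_{\ell-1})$. Thus for all $\ell$,
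\[
\tr(\bv Q\bv C_\ell)\le e^{2/3}\tail_k(\A)\le2\tail_k(\A).
\]
Summing \eqref{eq:redA} over the groups now gives
\[
(1-\theta_\ell)\bv C_{\ell-1}\preceq\bv C_\ell+2\theta_\ell\frac{\tail_k(\A)}{k}\I.
\]
We chain these inequalities and use $\prod_\ell(1-\theta_\ell)\ge13/15$ to get
\begin{equation}\label{eq:chain}
\frac{13}{15}\bv B\bv B^T\preceq\bv C_R+\frac4{15}\cdot\frac{\tail_k(\A)}{k}\I.
\end{equation}
Let $\bv P_T=\bv B_{:,T}\A_{T,T}^+\bv B_{:,T}^T$ be the projection onto the span of $\{\bv b_i:i\in T\}$. Then $\At=\bv B^T\bv P_T\bv B$, so $\A-\At=\bv B^T(\I-\bv P_T)\bv B\succeq\bv 0$. Also $(\I-\bv P_T)\bv C_R=\bv 0$. Multiplying \eqref{eq:chain} on both sides by $\I-\bv P_T$ yields
\[
\norm{\A-\At}_2=\norm{(\I-\bv P_T)\bv B\bv B^T(\I-\bv P_T)}_2\le\frac4{13}\cdot\frac{\tail_k(\A)}{k}.
\]

\noindent\textbf{Query Complexity and Runtime Analysis.} Round $\ell$ starts with at most $n2^{1-\ell}$ indices. Each belongs to a group of size less than $4s_\ell=O(k\ell^4)$, and this includes round $R$. The reductions therefore read at most $\sum_{\ell\ge1}n2^{1-\ell}\cdot O(k\ell^4)=O(nk)$ entries. Reading $\A_{:,T}$ takes $O(nk)$ more. A group in round $\ell$ takes time $\poly(k,\ell)$, so the total time is $\sum_{\ell\ge1}n2^{1-\ell}\poly(k,\ell)=n\poly(k)$.
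\end{proof}

\section{Universal Sparsifier Upper Bounds for Non-PSD Matrices}\label{sec:gen}

Let $\bv E=\one-\bv S$. We need to bound $\sum_{i,j}\bv x(i)\bv y(j)\A_{ij}\bv E_{ij}$ for unit vectors $\bv x,\bv y$. We follow \cite{BDM24} in handling small products $\bv x(i)\bv y(j)$ through the nuclear norm of $\A$, and large products through the bound on its entries. Such a division into light and heavy pairs goes back to Kahn and Szemer\'edi \cite{FKS89}.

In \cite{BDM24} the division is made separately on each of about $\log(1/\eps)$ level sets, which is the source of the logarithmic loss. We make it once, with a smooth cutoff. The cutoff is the Schur multiplier behind the matrix arithmetic-geometric mean inequality \cite{Mat93}, and we include the short proof of its bound.

\begin{lemma}[Smooth Truncation]\label{lem:smooth}
Let $\bv x,\bv y\in\R^n$, $\tau>0$, and $\bv L_{ij}=\frac{\tau^2\bv x(i)\bv y(j)}{\tau^2+\bv x(i)^2\bv y(j)^2}$. Then $\norm{\bv L\circ\bv E}_2\le\frac\tau2\norm{\bv E}_2$ for all $\bv E\in\R^{n\times n}$.
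\end{lemma}

\begin{proof}
Let $a_i=\bv x(i)/\tau$. Let $b_j=1/\bv y(j)$, or $b_j=0$ if $\bv y(j)=0$. For $u\ge0$ set $\bv f_u(i)=a_ie^{-a_i^2u}$ and $\bv g_u(j)=b_je^{-b_j^2u}$. If $a_ib_j\ne0$, then
\[
\tau\int_0^\infty\bv f_u(i)\bv g_u(j)\,du=\frac{\tau a_ib_j}{a_i^2+b_j^2}=\bv L_{ij}.
\]
Otherwise both the integral and $\bv L_{ij}$ vanish. Moreover, $\int_0^\infty\bv f_u(i)^2du\le\frac12$ and $\int_0^\infty\bv g_u(j)^2du\le\frac12$. So for unit vectors $\bv p,\bv q$, Cauchy--Schwarz gives
\begin{align*}
|\bv p^T(\bv L\circ\bv E)\bv q|&=\tau\left|\int_0^\infty(\bv p\circ\bv f_u)^T\bv E(\bv q\circ\bv g_u)\,du\right|\\
&\le\tau\norm{\bv E}_2\left(\int_0^\infty\norm{\bv p\circ\bv f_u}_2^2\,du\cdot\int_0^\infty\norm{\bv q\circ\bv g_u}_2^2\,du\right)^{1/2}\le\frac\tau2\norm{\bv E}_2.\qedhere
\end{align*}
\end{proof}

\thmReduction*

\begin{proof}
Assume $\A\ne\bv0$, and write $\bv E=\one-\bv S$ and $\lambda=\delta n$. Since $\bv S$ is nonnegative, $|\bv E_{ij}|\le1+\bv S_{ij}=2-\bv E_{ij}$. Hence all nonnegative vectors $\bv p,\bv q$ satisfy
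\begin{equation}\label{eq:mix}
\sum_{i,j}\bv p(i)\bv q(j)|\bv E_{ij}|\le2\norm{\bv p}_1\norm{\bv q}_1+\lambda\norm{\bv p}_2\norm{\bv q}_2.
\end{equation}
Fix unit vectors $\bv x,\bv y$. Write $\bv x=\bv x_H+\bv x_L$, where $\bv x_H$ keeps the coordinates of magnitude greater than $1/\sqrt\lambda$, and split $\bv y$ in the same way. Then
\begin{equation}\label{eq:split}
\bv x^T(\A\circ\bv E)\bv y=\bv x_H^T(\A\circ\bv E)\bv y+\bv x_L^T(\A\circ\bv E)\bv y_H+\bv x_L^T(\A\circ\bv E)\bv y_L.
\end{equation}
Let $\bv L$ be the matrix of Lemma \ref{lem:smooth} for $\bv x_L,\bv y_L$ and a value $\tau$ chosen below, and let $\bv H=\bv x_L\bv y_L^T-\bv L$. The last term of \eqref{eq:split} equals $\langle\A,\bv L\circ\bv E\rangle+\langle\A,\bv H\circ\bv E\rangle$.

\medskip
\noindent\textbf{Term 1: Large Coordinates.} We have $\norm{\bv x_H}_1\le\sqrt\lambda\norm{\bv x_H}_2^2\le\sqrt\lambda$ and $\norm{\bv y}_1\le\sqrt n$. As $|\A_{ij}|\le1$, inequality \eqref{eq:mix} bounds the first term of \eqref{eq:split} in magnitude by $2\sqrt{\lambda n}+\lambda$. The same argument bounds the second term.

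\medskip
\noindent\textbf{Term 2: Light Pairs.} By Lemma \ref{lem:smooth}, $|\langle\A,\bv L\circ\bv E\rangle|\le\norm{\A}_1\norm{\bv L\circ\bv E}_2\le\tau\lambda\norm{\A}_1/2$.

\medskip
\noindent\textbf{Term 3: Heavy Pairs.} With $t=\bv x_L(i)\bv y_L(j)$, we have $|\bv H_{ij}|=|t|^3/(\tau^2+t^2)\le t^2/(2\tau)$. The vectors $\bv p=\bv x_L\circ\bv x_L$ and $\bv q=\bv y_L\circ\bv y_L$ have $\ell_1$ norm at most $1$ and entries at most $1/\lambda$. Their $\ell_2$ norms are therefore at most $1/\sqrt\lambda$. By \eqref{eq:mix},
\[
|\langle\A,\bv H\circ\bv E\rangle|\le\frac1{2\tau}\sum_{i,j}\bv p(i)\bv q(j)|\bv E_{ij}|\le\frac3{2\tau}.
\]

\noindent\textbf{Concluding the Proof.} Take $\tau=\sqrt{3/(\lambda\norm{\A}_1)}$. Adding the bounds and using $\lambda\le n$,
\[
\norm{\A\circ\bv E}_2\le4\sqrt{\lambda n}+2\lambda+\sqrt{3\lambda\norm{\A}_1}\le(6+\sqrt3)\sqrt{\lambda\max(n,\norm{\A}_1)}.\qedhere
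\]
\end{proof}

\begin{remark}
Nonnegativity of $\bv S$ is also used in the proof of \cite[Theorem 5]{BDM24}, although it is not stated there. It holds for expanders, and it cannot be dropped. Let $\A$ be a Hadamard matrix of order $h=\Theta(n^{2/3})$ padded with zeros, where $\norm{\A}_1=h^{3/2}\le n$. Then $\bv S=\one-\delta n\A/\sqrt h$ has $\norm{\one-\bv S}_2=\delta n$, but $\norm{\A-\A\circ\bv S}_2=\delta n\sqrt h$.
\end{remark}

\section{Query Lower Bounds}\label{sec:lower}

Both proofs exhibit two admissible inputs that agree on every position read, and whose spectral norms are far apart.

\subsection{Non-Adaptive Lower Bound for PSD Matrices}

We build the two inputs from the positive and negative parts of the query pattern itself.

\thmLBpsd*

\begin{proof}
Suppose that the algorithm reads $s\le n^2/16$ positions. Let $\mathcal Q$ consist of these positions and their transposes, and let $d=4s/n\le n/4$. Since $|\mathcal Q|\le2s$, the set $T$ of rows containing at most $d$ positions of $\mathcal Q$ has $|T|\ge n/2$. Let $\bv J$ and $\bv G$ be the $n\times n$ indicator matrices of $T\times T$ and $\mathcal Q\cap(T\times T)$, respectively.

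Split the spectrum of $\bv G$ by sign to write $\bv G=\bv G_+-\bv G_-$, where $\bv G_\pm\succeq\bv0$ and $(\bv G_++\bv G_-)^2=\bv G^2$. Each row of $\bv G$ has at most $d$ ones. So $\norm{\bv G}_2\le d$, and $(\bv G_++\bv G_-)_{ii}\le\sqrt{(\bv G^2)_{ii}}\le\sqrt d$. The matrices
\[
\A_1=\frac{\bv J+\bv G_-}{1+\sqrt d},\qquad\A_0=\frac{\bv G_+}{1+\sqrt d}
\]
are thus PSD with diagonal entries at most $1$, and hence have bounded entries. Their difference is a multiple of $\bv J-\bv G$, which vanishes on $\mathcal Q$. The algorithm gives the same output on both, so
\[
2\eps n\ge\lambda_1(\A_1)-\lambda_1(\A_0)\ge\frac{n/2-d}{1+\sqrt d}\ge\frac{n}{4(1+\sqrt d)}.
\]
Therefore $\sqrt d\ge\frac1{8\eps}-1\ge\frac1{16\eps}$, which gives $s\ge n/(1024\eps^2)$.
\end{proof}

\subsection{Adaptive Lower Bound for Non-PSD Matrices}

As in \cite[Theorem 6]{BDM24}, we place the hard instance on a few rarely queried rows. That proof needs the queries to be fixed before the rows are chosen. We avoid this by answering every query with zero and placing the ones on the \emph{unread} positions. Comparison with the zero input is the classical way to show that adaptivity does not help on a symmetric convex class \cite{Bak71}.

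\thmLBgen*

\begin{proof}
Suppose that on the zero matrix the algorithm reads $s\le\min\big(\frac{n^2}8,\frac{nr^2}{2\cdot144^2\eps^4}\big)$ positions. Let $\mathcal Q$ consist of these positions and their transposes, and let $t=\lceil36\eps^2n\rceil\le n$. By averaging, some set $T$ of $t$ rows contains $q\le2st/n\le tn/4$ positions of $\mathcal Q$. Let $\bv N$ be the indicator matrix of $(T\times[n])\setminus\mathcal Q$, and let $\A=(\bv N+\bv N^T)/2$.

The matrix $\A$ is symmetric, has bounded entries, and vanishes on $\mathcal Q$. By induction on the queries, the algorithm behaves identically on $\A$ and on $\bv 0$. Since $\A\ge\bv N/2\ge0$ entrywise, testing against the indicator vectors of $T$ and $[n]$ gives
\[
\norm{\A}_2\ge\frac{tn-q}{2\sqrt{tn}}\ge\frac38\sqrt{tn}\ge\frac94\eps n.
\]
So the error exceeds $\eps n$ on one of the two inputs.

It remains to check that $\norm{\A}_1\le rn$. We have $\norm{\A}_1\le\norm{\bv N}_1$. If $t=1$, then $\norm{\bv N}_1\le\sqrt n$. Otherwise $t\le72\eps^2n$. The matrix $\bv N$ is the indicator of $T\times[n]$ minus a matrix of rank at most $t$ and Frobenius norm $\sqrt q$. Hence
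\[
\norm{\bv N}_1\le\sqrt{tn}+\sqrt{tq}\le\sqrt{72}\,\eps n+72\eps^2\sqrt{2sn}\le\frac n2+\frac{rn}2\le rn.\qedhere
\]
\end{proof}

\section{Applications to Deterministic Sublinear Time Algorithms}\label{sec:fast}

To prove Theorem \ref{thm:fast}, we cut $\A$ into vertical strips and maintain a low-dimensional subspace for each strip. We repeatedly merge strips and truncate the merged subspace, as in hierarchical SVD algorithms \cite{IO16}. No starting vector is needed. The difficulty is that truncation requires the Gram matrix of each strip, and we cannot afford to read the strips. Gram matrices are sampled along expanders in \cite{FLZ19,IV26}, with $O(n)$ time spent on each sampled entry. We use Theorem \ref{thm:reduction} at two scales to estimate them in time $\poly(1/\eta)$ per column, where $\eta$ is an accuracy parameter. An individual estimate may be poor, but the errors have a small sum.

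Throughout, let $M=\max(n,\norm{\A}_1)$. We assume that $n\ge4$ is a power of $4$. This is without loss of generality: pad $\A$ with zeros, which increases $M$ by a factor of at most $4$, use error parameter $\eps/4$, and delete the added rows and columns from the output.

\subsection{Estimating the Gram Matrices of Strips}

Fix $\eta\in(0,1)$. Let $p$ be the least integer with $(5\sqrt2/8)^p\le\eta^2/64$, and let $d=8^p=\poly(1/\eta)$. For $m$ a power of $4$, let $\bv S_m$ be $m$ times the $p$-step random walk matrix of the graph in Fact \ref{fact:mgg}. It is symmetric and nonnegative, each row has sum $m$ and at most $d$ nonzero entries, and it can be listed in time $O(md)$. Also $\norm{\one-\bv S_m}_2\le\eta^2m/64$. By Theorem \ref{thm:reduction}, every bounded entry $\bv X\in\R^{m\times m}$ satisfies
\begin{equation}\label{eq:Sm}
\norm{\bv X-\bv X\circ\bv S_m}_2\le\eta\max(m,\norm{\bv X}_1).
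\end{equation}

Let $b\le n$ be a power of $4$ and let $m=n/b$. Cut $\A$ into $b\times b$ blocks $\A_{IJ}$ for $I,J\in[m]$. Let $\A_J\in\R^{n\times b}$ be the $J$th strip of columns, and define
\[
\bv G_J=\A_J^T\A_J=\sum_I\A_{IJ}^T\A_{IJ},\qquad\Gt_J=\sum_I(\bv S_m)_{IJ}\,(\A_{IJ}\circ\bv S_b)^T(\A_{IJ}\circ\bv S_b).
\]
The estimate $\Gt_J$ is PSD. It involves at most $d$ blocks, each with $b$ rows of at most $d$ nonzero entries. So in time $O(bd^3)$ we can list it as a sum of at most $bd^3$ matrices with one nonzero entry each.

\begin{lemma}[Total Error of the Estimates]\label{lem:gram}
$\sum_{J=1}^m\norm{\bv G_J-\Gt_J}_2\le5\eta M^2$.
\end{lemma}

\begin{proof}
We pass through the intermediate matrices $\bv G'_J=\sum_I(\bv S_m)_{IJ}\A_{IJ}^T\A_{IJ}$.

\medskip
\noindent\textbf{Step 1: Sampling the Blocks.} Choose unit vectors $\bv x_J\in\R^b$ and signs $\xi_J\in\{-1,1\}$ with
\[
\norm{\bv G_J-\bv G'_J}_2=\xi_J\bv x_J^T(\bv G_J-\bv G'_J)\bv x_J=\xi_J\sum_I\big(1-(\bv S_m)_{IJ}\big)\norm{\A_{IJ}\bv x_J}_2^2.
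\]
Let $\bv Y\in\R^{n\times n}$ have blocks $\bv Y_{IJ}=\A_{IJ}\bv x_J\one^T/\sqrt b$, where $\one\in\R^b$. Then $\norm{\bv Y_{IJ}}_F=\norm{\A_{IJ}\bv x_J}_2$. The matrix $\bv Y$ has bounded entries because $\norm{\bv x_J}_1\le\sqrt b$. It equals $\A$ times a block diagonal matrix of norm $1$, so $\norm{\bv Y}_1\le\norm{\A}_1$.

Let $\bv S'=\bv S_m\otimes\one_{b\times b}$. It is nonnegative, and $\norm{\one-\bv S'}_2=b\norm{\one-\bv S_m}_2\le\eta^2n/64$. Let $\bv D$ be diagonal with value $\xi_J$ on the $J$th block. By Theorem \ref{thm:reduction} applied to $\bv Y$ and $\bv S'$,
\[
\sum_J\norm{\bv G_J-\bv G'_J}_2=\langle\bv{YD},\bv Y-\bv Y\circ\bv S'\rangle\le\norm{\bv Y}_1\norm{\bv Y-\bv Y\circ\bv S'}_2\le\eta M^2.
\]

\noindent\textbf{Step 2: Sampling within Blocks.} Both $\A_{IJ}$ and $\A_{IJ}\circ\bv S_b$ have absolute row and column sums at most $b$, and hence norm at most $b$. By \eqref{eq:Sm}, their Gram matrices differ in norm by at most $2b\eta(b+\norm{\A_{IJ}}_1)$.

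Use the SVD to write $\A=\bv U\bv V^T$ with $\norm{\bv U}_F^2=\norm{\bv V}_F^2=\norm{\A}_1$. If $\bv U_I$ and $\bv V_J$ denote blocks of rows, then $\norm{\A_{IJ}}_1=\norm{\bv U_I\bv V_J^T}_1\le(\norm{\bv U_I}_F^2+\norm{\bv V_J}_F^2)/2$. All rows and columns of $\bv S_m$ sum to $m$, so $\sum_{I,J}(\bv S_m)_{IJ}\norm{\A_{IJ}}_1\le m\norm{\A}_1$. Therefore
\[
\sum_J\norm{\bv G'_J-\Gt_J}_2\le2b\eta\,(bm^2+m\norm{\A}_1)=2\eta\,(n^2+n\norm{\A}_1)\le4\eta M^2.
\]
Adding the two steps proves the lemma.
\end{proof}

\subsection{Deterministic Singular Value Approximation}

As the strips get wider, we can merge more of them at once. Set $t_0=0$ and $t_\ell=\min(\log_4n,\lfloor3t_{\ell-1}/2\rfloor+1)$, and let $b_\ell=4^{t_\ell}$. Let $L=O(\log\log n)$ be the first index with $b_L=n$.

\begin{algorithm}[H]
\caption{Low-Rank Approximation by Merging Strips}\label{alg:fast}
\begin{algorithmic}[1]
\Require Bounded entry $\A\in\R^{n\times n}$ and $\eps\in(0,1)$.
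\State Set $k=\lceil8L/\eps^2\rceil$ and $\eta=\eps^2/(80L)$. Give each strip $J$ of width $1$ the basis $\bv Z_J=[1]$.
\For{$\ell=1,\ldots,L$ and each strip $J$ of width $b_\ell$}
\State Let $\bv W_J$ be block diagonal, its blocks being the bases of the strips of width $b_{\ell-1}$ in $J$.
\State Let $\bv V_J$ hold the top $k$ orthonormal eigenvectors of $\bv W_J^T\Gt_J\bv W_J$ (all, if fewer than $k$).
\State Give $J$ the basis $\bv Z_J=\bv W_J\bv V_J$.
\EndFor
\State Let $\bv Z$ be the basis of the single strip of width $n$.
\State \Return the factors $(\A\circ\bv S_n)\bv Z$ and $\bv Z$ of $\At=(\A\circ\bv S_n)\bv Z\bv Z^T$.
\end{algorithmic}
\end{algorithm}

\thmFast*

\begin{proof}
By induction, all matrices $\bv W_J$ and $\bv Z_J$ in Algorithm \ref{alg:fast} have orthonormal columns. Let $\bv P_\ell$ be the block diagonal projection whose blocks are $\bv Z_J\bv Z_J^T$, over the strips $J$ of width $b_\ell$. Thus $\bv P_0=\I$ and $\bv P_L=\bv Z\bv Z^T$. The difference $\bv P_{\ell-1}-\bv P_\ell$ is block diagonal, and its blocks are the projections $\bv R_J=\bv W_J(\I-\bv V_J\bv V_J^T)\bv W_J^T$.

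Let $e_J=\norm{\bv G_J-\Gt_J}_2$. If $\bv W_J$ has at most $k$ columns, then $\bv R_J=\bv0$. Otherwise, since $\Gt_J$ is PSD, the choice of $\bv V_J$ and Weyl's inequality give
\begin{align*}
\norm{\A_J\bv R_J}_2^2=\norm{\bv R_J\bv G_J\bv R_J}_2&\le\lambda_{k+1}(\bv W_J^T\Gt_J\bv W_J)+e_J\\
&\le\lambda_{k+1}(\bv W_J^T\bv G_J\bv W_J)+2e_J\le\frac{\norm{\A_J}_F^2}{k}+2e_J.
\end{align*}
Telescoping over the levels, $\A(\I-\bv P_L)\A^T=\sum_\ell\sum_J\A_J\bv R_J\A_J^T$. We apply Lemma \ref{lem:gram} at each level and use $\norm{\A}_F^2\le n^2$ to get
\[
\norm{\A(\I-\bv P_L)}_2^2\le\sum_\ell\sum_J\norm{\A_J\bv R_J}_2^2\le L\left(\frac{n^2}k+10\eta M^2\right)\le\frac{\eps^2M^2}4.
\]
Since $\A-\At=\A(\I-\bv P_L)+(\A-\A\circ\bv S_n)\bv P_L$, inequality \eqref{eq:Sm} gives $\norm{\A-\At}_2\le\eps M/2+\eta M\le\eps M$. The rank of $\At$ is at most $k$, and the positions read depend only on $n$ and $\eps$.

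\medskip
\noindent\textbf{Runtime Analysis.} A strip at level $\ell$ merges $\beta=b_\ell/b_{\ell-1}\le4\sqrt{b_{\ell-1}}$ strips, so $\beta^3\le16\beta b_{\ell-1}=16b_\ell$. The matrix $\bv W_J$ has at most $\beta k$ columns and at most $k$ nonzero entries per row. Forming $\bv W_J^T\Gt_J\bv W_J$ from the list for $\Gt_J$ takes time $O(b_\ell d^3k^2+\beta^2k^2)$. Its eigendecomposition takes time $O(\beta^3k^3)=O(b_\ell k^3)$, and forming $\bv Z_J$ takes time $O(b_\ell k^2)$. There are $n/b_\ell$ strips at level $\ell$, and the final product takes time $O(ndk)$. The total, including construction of the expanders, is $O(nL(d^3k^2+k^3))=n\poly(\log\log n,1/\eps)$.
\end{proof}

\begin{corollary}[Singular Values, Singular Vectors, and PSD Testing]\label{cor:svd}
Let $\A\in\R^{n\times n}$ have bounded entries, and let $M=\max(n,\norm{\A}_1)$. In time $n\poly(\log\log n,1/\eps)$, a deterministic algorithm can
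\begin{enumerate}
\item approximate every singular value of $\A$ to additive error $\eps M$;
\item find orthonormal vectors $\bv z_i$, for $i\le\min(n,1/\eps)$, with $|\norm{\A\bv z_i}_2-\sigma_i(\A)|\le\eps M$;
\item for symmetric $\A$, distinguish $\A\succeq\bv0$ from $\lambda_n(\A)\le-\eps M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:fast} with error parameter $\eps/3$. The factors have at most $k$ columns, so the SVD of $\At$ and the eigenvalues of $(\At+\At^T)/2$ can be computed in time $O(nk^2)$. Weyl's inequality gives the first claim. For the second, take the top right singular vectors of $\At$, completed by null vectors if necessary. Both $\norm{\A\bv z_i}_2$ and $\sigma_i(\A)$ are within $\eps M/3$ of $\norm{\At\bv z_i}_2=\sigma_i(\At)$.

For the third, let $\mu$ be the least eigenvalue of $(\At+\At^T)/2$, which is within $\eps M/3$ of $\lambda_n(\A)$. If $\A$ is PSD, then $M=n$ and $\mu\ge-\eps n/3$. If $\lambda_n(\A)\le-\eps M$, then $\mu\le-2\eps n/3$.
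\end{proof}

\section{Conclusion}

For bounded entry PSD matrices, the deterministic query complexity of spectral approximation is $\Theta(n/\eps)$ with adaptivity and $\Theta(n/\eps^2)$ without it. For general bounded entry matrices and error $\eps\max(n,\norm{\A}_1)$, it is $\Theta(n/\eps^4)$ in both models, and sampling along an expander is optimal. In each case a low-rank approximation can be computed in time nearly linear in $n$.

Several questions remain open:
\begin{enumerate}
\item Can the guarantee of Theorem \ref{thm:nystrom} be achieved deterministically in time $\widetilde O(nk^2)$, matching randomized Nystr\"om sampling \cite{MM17}?
\item Can the guarantee of Theorem \ref{thm:fast} be achieved in time $n\poly(1/\eps)$, while reading only the optimal $O(n/\eps^4)$ entries?
\item Can $\norm{\A}_2$ be approximated deterministically to \emph{relative} error $1+\eps$ in less than matrix multiplication time? This is part of the third open question of \cite{BDM24}, and our results do not resolve it.
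\end{enumerate}

\end{document}
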